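\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Series obtained from modular equations]{A binomial series for $1/\pi^2$ and two logarithmic series obtained from modular equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the hypergeometric companion of the WZ-method by a double
integral of modular forms. This proves a new binomial series for
$1/\pi^2$, and two evaluations conjectured by Cohen and Guillera for
Ramanujan-like series whose index is shifted by $1/2$.
\end{abstract}

\maketitle

\section{The method}

The WZ-method sums a series by attaching to its term a hypergeometric
companion. With it Guillera \cite{g1} proved the first Ramanujan-like
series for $1/\pi^2$, together with extensions to a continuous
parameter. Put $(a)_x=\Gamma(a+x)/\Gamma(a)$ and, writing $k=n+x$,
\begin{align*}
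S_1(x)&=\sum_{n=0}^{\infty}(-1)^n
\frac{(\frac12)_k(\frac13)_k(\frac23)_k(\frac14)_k(\frac34)_k}{(1)_k^5}
\,\frac{252k^2+63k+5}{48^{k}},\\
S_2(x)&=\sum_{n=0}^{\infty}(-1)^n
\frac{(\frac12)_k(\frac13)_k(\frac23)_k(\frac16)_k(\frac56)_k}{(1)_k^5}
\,\frac{5418k^2+693k+29}{80^{3k}}.
\end{align*}
The values $S_1(0)=48/\pi^2$ and $S_2(0)=128\sqrt5/\pi^2$ were found
numerically in \cite{g2}. Au \cite{au} extended the WZ-method to many
more series, but he points out that the argument $-1/80^3$ is beyond
its reach. Cohen and Guillera \cite[\S6.3]{cg} tabulated experimental
values at $x=1/2$ for the ten known convergent series of this shape with
rational data. The expansions at $x=0$ of the analogous series for
$1/\pi$ are proved in \cite{csz}.

We prove entries 5 and 7 of the table of values at $x=1/2$, and a series
for $1/\pi^2$ that we have not found in the literature.

\begin{theorem}\label{thm1}
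We have
$$S_1\Big(\frac12\Big)=\frac{192}{\pi^3}\log\frac{2^5}{3^3},\qquad
S_2\Big(\frac12\Big)=\frac{128\sqrt5}{\pi^3}\log\frac{2^{74}\,5^5}{3^{54}}.$$
\end{theorem}

\begin{theorem}\label{thm2}
We have
$$\sum_{n=0}^{\infty}\binom{8n}{4n}\binom{4n}{2n}^2\binom{2n}{n}^2
\frac{69870n^3+49879n^2+8608n+480}{(2n+1)\,7^{8n}}=\frac{7^5}{3\pi^2}.$$
\end{theorem}

We do not settle the whole table: its other logarithms and arcsines
(entries 6 and 8--10) are not proved here.

The tools are classical: Bol's identity \cite{bol}, Eichler integrals,
the Christoffel--Darboux elimination, Abel's exchange of argument and
parameter, and Manin's decomposition of paths between cusps
\cite{manin}. Fourth powers of Gauss functions, such as $\Phi$ below,
were used for non-hypergeometric series for $1/\pi^2$ by Zudilin
\cite{zud}.

Let $q=e^{2\pi i\tau}$, $D=q\,d/dq$, and $(m,\ell)=(3,1)$ or $(6,3)$.
The maps $\tau\mapsto\tau+1$ and $\tau\mapsto-1/(\ell\tau)$ generate a
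triangle group $\mathcal G$. It has an elliptic point $i/\sqrt\ell$ of
order $2$ and an elliptic point $\rho=\frac12+\frac i2\tan\frac\pi m$ of
order $m$. For $m=3$ we put $u=1728/j$, $\Phi=E_4$, $\omega=E_6$. For
$m=6$ we put $h=\eta(\tau)^{12}/\eta(3\tau)^{12}$ and
$$u=\frac{108h}{(h+27)^2},\qquad \Phi=\frac{E_4(\tau)+9E_4(3\tau)}{10},
\qquad \omega=\frac{E_6(\tau)+27E_6(3\tau)}{28}.$$
The following facts are standard. The function $u$ is the Hauptmodul of
$\mathcal G$ with values $0,1,\infty$ at $i\infty$, $i/\sqrt\ell$,
$\rho$. The forms $\Phi$ and $\omega$ have weights $4$ and $6$ for
$\mathcal G$. The form $\Phi$ vanishes only on the orbit of $\rho$, to
order $m-2$, and
\begin{equation}\label{basic}
Du=u\,\omega/\Phi,\qquad \omega^2=\Phi^3(1-u).
\end{equation}

\begin{lemma}\label{bol}
Let $b(x)=\prod_{k=-2}^{2}(x+1+k/m)$. There is a polynomial $a(x)$ such
that $a(-1-x)=-a(x)$ and
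$$D^5(u^x/\Phi)=\omega\,u^x\big(x^5-a(x)u+b(x)u^2\big).$$
\end{lemma}

\begin{proof}
The quotient $D^5(u^x/\Phi)/(\omega u^x)$ is a polynomial in $x$, so we
may take $x$ to be an integer. By Bol's identity $D^5$ maps weight $-4$
to weight $6$. Hence the quotient is a rational function of $u$, equal
to $x^5$ at $u=0$. At $i/\sqrt\ell$ it has at most a simple pole in
$\tau$, and therefore none. So it is a polynomial in $u$.

Near $\rho$, with $s=2\pi i(\tau-\rho)$, the function $u^x/\Phi$ has
order $-(mx+m-2)$, and $\omega/\Phi\sim-m/s$. So $D^5(u^x/\Phi)$ has the
same leading term as
$$b(x)(\omega/\Phi)^5u^x/\Phi=b(x)\,\omega u^x(1-u)^2.$$
This gives the degree and the leading coefficient. Finally, take
$f=u^x/\Phi$ and $g=u^{-1-x}/\Phi$. The constant term in $q$ of
$fD^5g+gD^5f$ is zero, and by \eqref{basic} it equals $-a(-1-x)-a(x)$.
\end{proof}

We now fix an integer $N>1$ and put
$$v(\tau)=u(N\tau),\qquad \mu=\Phi(\tau)/\Phi(N\tau).$$
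Let $\mathcal C$ be a path in the upper half-plane from $i\infty$ to a
cusp. We assume that it avoids the poles of $u$ and $v$ and is
asymptotic to a geodesic at each end, and we choose branches of $\log u$
and $\log v$ along it. For $x,y>0$ we define, integrating along
$\mathcal C$,
\begin{align*}
\Psi_y(\tau)&=\frac{(2\pi iN)^5}{24}\int_{i\infty}^{\tau}
(\tau-\sigma)^4v(\sigma)^y\omega(N\sigma)\,d\sigma,\\
\langle x,y\rangle&=\int_{\mathcal C}u(\tau)^x\omega(\tau)\Psi_y(\tau)\,d\tau .
\end{align*}
These converge, because in the coordinate of each cusp $u$ and $v$ decay
exponentially and the other factors grow polynomially. We have
$D^5\Psi_y=N^5v^y\omega(N\tau)$. So Lemma \ref{bol} and the decay at
$i\infty$ give
$$y^5\Psi_y-a(y)\Psi_{y+1}+b(y)\Psi_{y+2}=v^y/\Phi(N\tau).$$
This proves the first of the relations
\begin{align}
y^5\langle x,y\rangle-a(y)\langle x,y+1\rangle+b(y)\langle x,y+2\rangle
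&=\frac1{2\pi i}\int_{\mathcal C}u^xv^y\mu\,\frac{du}{u},\label{r1}\\
x^5\langle x,y\rangle-a(x)\langle x+1,y\rangle+b(x)\langle x+2,y\rangle
&=\frac{-N^4}{2\pi i}\int_{\mathcal C}\frac{u^xv^y}{\mu}\,\frac{dv}{v}.\label{r2}
\end{align}
The second follows by integrating
$\int_{\mathcal C}\Psi_yD^5(u^x/\Phi)\,d\tau$ by parts five times.

We define
\begin{gather*}
I(x)=\langle x+1,x\rangle-\langle x,x+1\rangle,\qquad
w(x)=\prod_{k=\pm1,\pm2}\frac{(1+k/m)_x}{(1)_x},\\
F(x)=x^5w(x)I(x),\qquad
G(x)=\frac{w(x)}{2\pi i}\int_{\mathcal C}(uv)^x\beta,\qquad
\beta=\mu\,du+\frac{N^4}{\mu}\,dv .
\end{gather*}
Subtract \eqref{r2} at $(x,x+1)$ from \eqref{r1} at $(x+1,x)$. The terms
with $a(x)$ cancel, and since $(x+1)^5w(x+1)=b(x)w(x)$ we get
\begin{equation}\label{tele}
F(x)-F(x+1)=G(x).
\end{equation}
This takes the place of the WZ relation.

\begin{lemma}\label{sum}
Suppose that $|uv|\le r<1$ on $\mathcal C$. Suppose also that
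$\mathcal C$ is an arc $\mathcal C_1$ on which $|v|\le|u|$, followed by
a possibly empty arc $\mathcal C_2$ on which $|u|\le|v|$. Then
$$F(x)=\sum_{n=0}^{\infty}G(x+n)\qquad(x>0).$$
\end{lemma}

\begin{proof}
The map $u$ is unramified over $0<|u|<1$. So each component of
$\{|u|<1\}$ is a simply connected neighbourhood of a cusp, with
coordinate $\log u$.

On $\mathcal C_1$ we have $|v|\le\sqrt r$, so $N\mathcal C_1$ lies in
the component of $i\infty$. For $\tau\in\mathcal C_1$ we may therefore
compute $\Psi_y(\tau)$ along the path $v(\sigma)=\lambda v(\tau)$,
$0<\lambda\le1$. On it $\tau-\sigma=O(1+|\log\lambda|)$ and
$\omega(N\sigma)\,d\sigma=O(d\lambda/\lambda)$. Hence
\begin{equation}\label{bound}
\Psi_y(\tau)=O(|v(\tau)|^y),
\end{equation}
uniformly for $\tau\in\mathcal C_1$ and $y$ bounded away from $0$.

Now regard $I(x+n)$ as a double integral in $(\sigma,\tau)$. By
\eqref{bound}, the part with both variables on $\mathcal C_1$ is
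$O(r^n)$. So is the part with both on $\mathcal C_2$: we integrate first
in $\tau$ and use the same argument at the final cusp. In the remaining
part $|u(\tau)|$ and $|v(\sigma)|$ are both at most $\sqrt r$. Thus
$I(x+n)=O(r^n)$. As $w(x+n)$ is bounded, $F(x+n)\to0$, and the lemma
follows from \eqref{tele}.
\end{proof}

At $x=1/2$ a second telescoping reduces the double integral to a single
one.

\begin{lemma}\label{half}
Let $m=3$. Suppose that $|uv|\le r$ and $|v/u|\le r$ on $\mathcal C$ for
some $r<1$. Then
$$F\Big(\frac12\Big)=\frac{27i}{4\pi^3}\int_{\mathcal C}\alpha,\qquad
\alpha=\frac{(uv)^{1/2}}{u-v}
\Big(\mu\,\frac{du}{u}-\frac{N^4}{\mu}\,\frac{dv}{v}\Big).$$
\end{lemma}

\begin{proof}
Here $\mathcal C=\mathcal C_1$, so the path ends at $i\infty$ and
\eqref{bound} holds all along it. Since $v/u$ decays exponentially at
both ends, \eqref{r1} and \eqref{r2} remain valid for $x=-y$. Put
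$$A(y)=a(y)\langle-y,y+1\rangle,\qquad B(y)=b(y)\langle-y,y+2\rangle.$$
We add \eqref{r1} and \eqref{r2} at $(-y,y)$ and use $a(-y)=-a(y-1)$ and
$b(-y)=-b(y-2)$. This gives
$$A(y-1)-A(y)+B(y)-B(y-2)=\frac1{2\pi i}\int_{\mathcal C}
\Big(\frac vu\Big)^y\Big(\mu\,\frac{du}{u}-\frac{N^4}{\mu}\,\frac{dv}{v}\Big).$$
Sum over $y=\frac12,\frac32,\dots$. By \eqref{bound}, $A(y)$ and $B(y)$
tend to $0$. Also $a(-\frac12)=0$ and $b(-\frac32)=-b(-\frac12)$. So the
left sides add up to
$$-B(-\tfrac32)-B(-\tfrac12)=b(-\tfrac12)\,I(\tfrac12),$$
and the right sides add up to $\frac1{2\pi i}\int_{\mathcal C}\alpha$.
Finally $F(\frac12)=w(-\frac12)b(-\frac12)I(\frac12)$, and the
reflection formula gives $w(-\frac12)=-27/(2\pi^2)$.
\end{proof}

In the next sections $\mathcal C$ lies over a vertical line, oriented
upwards, and two integrals are enough to finish. The first is Cauchy's
beta integral: for $0<c<1$ and $\kappa+\lambda>1$,
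\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{dp}{p^\kappa(1-p)^\lambda}
=\frac{\Gamma(\kappa+\lambda-1)}{\Gamma(\kappa)\Gamma(\lambda)}.
\end{equation}
For the second, let $Y^2=X^2-\delta^2$, $|c|<\delta<X_0$ and
$Y_0=\sqrt{X_0^2-\delta^2}$. If $Y\sim\pm X$ at the lower end of the
line, then
\begin{equation}\label{logint}
\int_{c-i\infty}^{c+i\infty}\frac{Y_0\,dX}{(X-X_0)Y}=\pm2\log\xi_0,
\qquad \xi_0=\frac{X_0+Y_0}{\delta}.
\end{equation}
Indeed, with $\xi=(X+Y)/\delta$ the integrand is
$d\log\frac{\xi-\xi_0}{\xi-1/\xi_0}$. For the upper sign $\xi$ goes from
$\infty$ to $0$ without meeting the positive axis, and for the lower
sign it goes from $0$ to $\infty$.

\section{First modular equation}

We take $m=3$ and $N=3$. With $h=\eta(\tau)^{12}/\eta(3\tau)^{12}$, the
classical parametrization (see \cite{maier}) is
$$u=\frac{1728h^3}{(h+27)(h+243)^3},\qquad
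v=\frac{1728h}{(h+27)(h+3)^3},\qquad \mu=\frac{h+243}{h+3}.$$
Put $J=h+54+729/h=-192(1-p)$. Substitution gives
\begin{gather*}
uv=\frac{1728^2}{J(J+192)^3}=\frac{-9}{4096\,p^3(1-p)},\\
\beta=-1728\,\frac{J^2-588J+5760}{J(J+192)^3}\,dJ
=9\,\frac{(1-p)^2+\frac{49}{16}(1-p)+\frac5{32}}{p^3(1-p)}\,dp .
\end{gather*}
On the line $\operatorname{Re}p=3/4$ we have $|h+729/h|\ge102$. We
choose the root with $|h|>94$ and lift it to a path $\mathcal C$
starting at $i\infty$. On this path
$$|uv|\le\frac1{48},\qquad
\Big|\frac vu\Big|=\frac{|\mu|^3}{|h|^2}<\frac{4^3}{94^2},$$
so Lemmas \ref{sum} and \ref{half} apply. We choose the logarithms so
that $\arg(uv)=\pi$ at $p=3/4$. For $m=3$ we have
$$w(x)=\frac{\Gamma(3x+1)\Gamma(3x+3)}{2\cdot3^{6x}\,\Gamma(x+1)^6}.$$
We apply \eqref{cauchy} to the three terms of $\beta$ and use
$$16x(x-1)+49x(4x+1)+\tfrac52(4x+1)(4x+2)=252x^2+63x+5.$$
The result is
$$G(x)=\frac9{32}\,e^{\pi ix}\,\frac{\Gamma(3x+1)\Gamma(4x+1)}{\Gamma(x+1)^7}
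\,\frac{252x^2+63x+5}{(3^3\cdot4^4\cdot48)^x}.$$
By Lemma \ref{sum}, $F(x)=\frac9{32}e^{\pi ix}S_1(x)$ for every $x>0$.

To compute $\alpha$ we use
\begin{gather*}
\mu\,\frac{du}{u}-\frac{81}{\mu}\,\frac{dv}{v}=\frac{22(11J-648)}{J+192}\,\frac{dh}{h},\\
\frac{1728}{v}-\frac{1728}{u}=\Big(h-\frac{729}h\Big)(J-8)(J-64),
\end{gather*}
together with $dJ=(h-729/h)\,dh/h$ and $(h-729/h)^2=J(J-108)$. Define
$Y$ by $1728(uv)^{-1/2}=(J+192)Y$. Then $Y^2=J(J+192)$ and
\begin{align*}
\alpha&=\frac{22(11J-648)(J+192)}{(J-8)(J-64)(J-108)}\,\frac{dJ}{Y}\\
&=\Big(-11\cdot\frac{40}{J-8}-\frac{128}{J-64}
+\frac92\cdot\frac{180}{J-108}\Big)\frac{dJ}{Y}.
\end{align*}
Our branch is $Y=-192i\sqrt{p(1-p)}$. So \eqref{logint} holds with
$X=J+96$, $\delta=96$ and the upper sign. The three values of $\xi_0$
are $3/2$, $3$ and $4$, and hence
$$\int_{\mathcal C}\alpha=2\Big(-11\log\frac32-\log3+\frac92\log4\Big)
=8\log\frac{32}{27}.$$
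Lemma \ref{half} now gives the first formula of Theorem \ref{thm1}.
Written with an integer index, it is
$$\sum_{n=0}^{\infty}(-1)^n
\frac{(\frac34)_n(\frac56)_n(1)_n(\frac76)_n(\frac54)_n}{(\frac32)_n^5}
\,\frac{504n^2+630n+199}{48^n}=1152\log\frac{32}{27}.$$

\section{Second modular equation}

We take $m=3$ and $N=5$. With $h=\eta(\tau)^6/\eta(5\tau)^6$ we have
\cite{maier}
\begin{gather*}
u=\frac{1728h^5}{(h^2+250h+3125)^3},\qquad
v=\frac{1728h}{(h^2+10h+5)^3},\\
\mu=\frac{h^2+250h+3125}{h^2+10h+5}.
\end{gather*}
Put $s=h+125/h$ and
$$X=s+130=48\sqrt5\,(2p-1),\qquad Q=X^2-11520=-46080\,p(1-p).$$
Substitution gives $uv=(144/Q)^3$ and
\begin{align*}
\beta&=-1728\,\frac{s^4-480s^3-25890s^2-247400s+1439400}{Q^3}\,ds\\
&=-1728\,\frac{Q^2+285750\,Q+4095360000-1000X(X^2+26640)}{Q^3}\,dX .
\end{align*}
On the line $\operatorname{Re}p=1/2$ we have $|s|\ge130$. We choose the
root with $|h|>129$ and lift it to a path $\mathcal C$ starting at
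$i\infty$. On this path
$$|uv|\le\frac1{80^3},\qquad
\Big|\frac vu\Big|=\frac{|\mu|^3}{|h|^4}<\frac{4^3}{129^4},$$
so Lemmas \ref{sum} and \ref{half} apply. We take $\arg(uv)=\pi$ at
$p=1/2$.

The part of $\beta/dX$ that is odd in $X$ contributes nothing to $G$.
The remaining part of $\beta$ is
$$\frac{18}{\sqrt5}\Big(\frac1{p(1-p)}-\frac{3175}{512\,p^2(1-p)^2}
+\frac{1975}{1024\,p^3(1-p)^3}\Big)dp .$$
We apply \eqref{cauchy} and use
\begin{multline*}
256(3x+1)(3x+2)-3175(6x+1)(3x+2)+1975(6x+1)(6x+3)\\
=3(5418x^2+693x+29).
\end{multline*}
The result is
$$G(x)=\frac{27}{256\sqrt5}\,e^{\pi ix}\,\frac{\Gamma(6x+1)}{\Gamma(x+1)^6}
\,\frac{5418x^2+693x+29}{(6^6\cdot80^3)^x}.$$
By Lemma \ref{sum}, $F(x)=\frac{27}{256\sqrt5}e^{\pi ix}S_2(x)$ for
every $x>0$.

This time we have
\begin{gather*}
\mu\,\frac{du}{u}-\frac{625}{\mu}\,\frac{dv}{v}
=\frac{44(71s^2+1000s-11500)}{Q}\,\frac{dh}{h},\\
\frac{1728}{v}-\frac{1728}{u}=\Big(h-\frac{125}h\Big)(s+22)(s+18)(s+4)(s-14).
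\end{gather*}
Define $Y$ by $1728(uv)^{-1/2}=QY$. Then $Y^2=Q$ and
\begin{align*}
\alpha&=\frac{44(71s^2+1000s-11500)\,Q}{(s^2-500)(s+22)(s+18)(s+4)(s-14)}\,\frac{ds}{Y}\\
&=\Big(\frac{132}{s+22}+\frac{928}{s+18}-\frac{1254}{s+4}-\frac{1056}{s-14}
+\frac{1250(s+26)}{s^2-500}\Big)\frac{ds}{Y}.
\end{align*}
Thus $\alpha=\sum e\,Y_0\,ds/((s-s_0)Y)$, with $\delta=48\sqrt5$ and the
following data:
$$\begin{array}{c|cccccc}
s_0&-22&-18&-4&14&10\sqrt5&-10\sqrt5\\ \hline
Y_0&12&32&66&96&26\sqrt5+50&26\sqrt5-50\\
e&11&29&-19&-11&25/2&-25/2\\
\xi_0&\sqrt5/2&3/\sqrt5&4/\sqrt5&\sqrt5&3(1+\sqrt5)/4&(1+\sqrt5)/3
\end{array}$$
Our branch is $Y=96\sqrt5\,i\sqrt{p(1-p)}$, so \eqref{logint} holds with
the lower sign. Hence
$$\int_{\mathcal C}\alpha=-2\sum e\log\xi_0=2\log\frac{2^{74}\,5^5}{3^{54}}.$$
Lemma \ref{half} gives the second formula of Theorem \ref{thm1}, that
is,
\begin{multline*}
\sum_{n=0}^{\infty}(-1)^n
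\frac{(\frac23)_n(\frac56)_n(1)_n(\frac76)_n(\frac43)_n}{(\frac32)_n^5}
\,\frac{5418n^2+6111n+1730}{80^{3n}}\\
=115200\log\frac{2^{74}\,5^5}{3^{54}}.
\end{multline*}

\section{Third modular equation}

We take $m=6$ and $N=7$. The functions $u$, $v$ and $\mu$ are invariant
under $\Gamma_0(21)$ extended by the Atkin--Lehner involution $W_3$.
This group has index $8$ in $\mathcal G$ and has the Hauptmodul
\cite{cn}
$$H=\frac{\eta(\tau)\eta(3\tau)}{\eta(7\tau)\eta(21\tau)}=q^{-1}-1-q-q^2+\cdots.$$
We claim that
\begin{gather*}
u=\frac{108H^7}{(H+7)^6(H^2+H+7)},\qquad
v=\frac{108H}{(H+1)^6(H^2+H+7)},\\
\mu=\Big(\frac{H+7}{H+1}\Big)^4.
\end{gather*}
Indeed, the rotation of order $6$ about $\rho$ acts on
$\mathbf P^1(\mathbf F_7)$ with two fixed points and one $6$-cycle. So
$u$, as a function of $H$, has one sixfold pole and two simple poles,
the latter shared with $v$. Its zeros are $H=\infty$ and $H=0$, of
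orders $1$ and $7$. It follows that $\mu$ is the fourth power of a
M\"obius function of $H$. The constants are determined by
$\Phi^{1/4}=1+6q+O(q^3)$ and $108/u=q^{-1}+42+783q+\cdots$. Finally,
$\tau\mapsto-1/(21\tau)$ changes $H$ into $7/H$ and $u$ into $v$.

Put $J=H+1+7/H=-7(1-p)$. Substitution gives
$$uv=\frac{108^2}{J^2(J+7)^6},\qquad
\beta=-108\,\frac{J^4-32J^3-225J^2+248J-286}{J^2(J+7)^4}\,dJ .$$
On the line $\operatorname{Re}p=3/4$ we have $|uv|\le2^{20}/7^8<1$. We
choose $H$ continuously along this line, with $|H|>\sqrt7$ on its lower
half and $|H|<\sqrt7$ on its upper half. We lift it to a path
$\mathcal C$ starting at $i\infty$. The function
$$\frac vu=\Big(\frac{H+7}{H(H+1)}\Big)^6$$
has modulus $1$ on the circle $|H|=\sqrt7$. By the maximum principle its
modulus is at most $1$ outside the circle and at least $1$ inside. So
Lemma \ref{sum} applies.

Let $P(x)=69870x^3+49879x^2+8608x+480$. Applying \eqref{cauchy} to the
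five terms of $\beta$, we get
$$\frac1{2\pi i}\int_{\mathcal C}(uv)^x\beta=\frac{3888}{7^5}
\Big(\frac{108^2}{7^8}\Big)^x\frac{\Gamma(8x+1)\,P(x)}{\Gamma(6x+4)\Gamma(2x+1)}.$$
For $m=6$ we have $108^{2x}w(x)=\Gamma(6x+3)/(2\Gamma(2x+1)\Gamma(x+1)^4)$.
Hence
$$G(x)=\frac{648}{7^5}\,\frac{\Gamma(8x+1)}{\Gamma(2x+1)^2\Gamma(x+1)^4}
\,\frac{P(x)}{(2x+1)\,7^{8x}}.$$
If $\Sigma$ denotes the sum in Theorem \ref{thm2}, Lemma \ref{sum} gives
\begin{equation}\label{limit}
\frac{648}{7^5}\,\Sigma=\lim_{x\to0^+}x^5I(x).
\end{equation}

It remains to find this limit. Let $\mathcal C$ end at $g(i\infty)$,
where $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)\in\mathcal G$
is scaled to have determinant $1$. From
$\int_0^{i\infty}\tau^4e^{2\pi ix\tau}d\tau=-24/(2\pi ix)^5$ we obtain,
as $x\to0^+$,
$$x^5\Psi_x(\tau)\to1,\qquad
x^5\int_\sigma^{g(i\infty)}(\tau-\sigma)^4u^x\omega\,d\tau
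\to-\frac{24(g_3\sigma-g_1)^4}{(2\pi i)^5}.$$
For the second limit, substitute $\tau=g\tau'$. Both expressions grow at
most polynomially in the cusp coordinates, uniformly for $0<x\le1$. We
use the first in $\langle x+1,x\rangle$ and the second in
$\langle x,x+1\rangle$. Dominated convergence gives
\begin{equation}\label{periods}
\lim_{x\to0^+}x^5I(x)=\int_{\mathcal C}u\,\omega\,d\tau
+\int_{7\mathcal C}(g_3\tau-7g_1)^4u\,\omega\,d\tau .
\end{equation}

\begin{lemma}\label{lattice}
Let $\Lambda=(3\mathbf Z\times\mathbf Z)\cup\sqrt3\,\mathbf Z^2$ and
$(c,d)\in\Lambda$. Along any path between cusps that avoids the poles of
$u$ and is asymptotic to a geodesic at each end,
$$\operatorname{Re}\int(c\tau+d)^4u\,\omega\,d\tau\in\frac{27}{\pi^2}\,\mathbf Z.$$
\end{lemma}

\begin{proof}
The images of the imaginary axis under $\mathcal G$ cut the upper
half-plane into ideal hexagons, whose centres are the poles of $u$. So
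the path can be deformed into a chain of edges. Since $\Lambda$ is
stable under right multiplication by $\mathcal G$, it is enough to treat
the path from $0$ to $i\infty$.

The numbers $M_k=\int_0^\infty t^ku(it)\omega(it)\,dt$ are real, and the
substitution $t\mapsto1/(3t)$ gives $M_1=-3M_3$. Hence
$$\operatorname{Re}\int_0^{i\infty}(c\tau+d)^4u\,\omega\,d\tau=4cd(c^2+3d^2)M_3 .$$
To find $M_3$, consider the form $(\tau^2-\tau+\frac13)^2u\,\omega\,d\tau$,
which is invariant under the rotation about $\rho$. By \eqref{basic},
$$u\,\omega=\frac{u}{1-u}\Big(\frac{Du}{u}\Big)^3\sim\frac{6^3}{(2\pi i)^3(\tau-\rho)^3}.$$
So the integral of the form around the hexagon with centre $\rho$ is
$18/\pi^2$. It is also six times the integral from $i\infty$ to $0$,
whose real part is $2M_3-\frac23M_1=4M_3$. Thus $4M_3=3/\pi^2$. The
lemma follows, because $cd(c^2+3d^2)\in9\mathbf Z$ on $\Lambda$.
\end{proof}

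Both $(0,1)$ and $(g_3,-7g_1)$ belong to $\Lambda$. By \eqref{limit},
\eqref{periods} and Lemma \ref{lattice}, $\Sigma$ is an integer multiple
of $7^5/(24\pi^2)=70.95\ldots$.

The terms of $\Sigma$ are positive, and the first three are $480$,
$75.09\ldots$ and $10.60\ldots$. From $n=2$ on, the ratio of consecutive
terms is at most $(3/2)^3\,2^{20}/7^8<2/3$. Therefore $555<\Sigma<588$.
The only multiple in this interval is the eighth, so
$\Sigma=7^5/(3\pi^2)$. This proves Theorem \ref{thm2}.

\begin{thebibliography}{99}

\bibitem{au} K. C. Au, \emph{Wilf--Zeilberger seeds and non-trivial
hypergeometric identities}, arXiv:2312.14051.

\bibitem{bol} G. Bol, \emph{Invarianten linearer
Differentialgleichungen}, Abh. Math. Sem. Univ. Hamburg \textbf{16}
(1949), 1--28.

\bibitem{cg} H. Cohen and J. Guillera, \emph{Rational hypergeometric
Ramanujan identities for $1/\pi^c$: survey and generalizations},
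arXiv:2101.12592.

\bibitem{csz} H. Cohen, Z.-W. Sun and Y. Zhou, \emph{Frobenius
deformations of Ramanujan's $\frac1\pi$-series}, arXiv:2612.48920.

\bibitem{cn} J. H. Conway and S. P. Norton, \emph{Monstrous moonshine},
Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem{g1} J. Guillera, \emph{Some binomial series obtained by the
WZ-method}, Adv. in Appl. Math. \textbf{29} (2002), 599--603.

\bibitem{g2} J. Guillera, \emph{About a new kind of Ramanujan-type
series}, Experiment. Math. \textbf{12} (2003), 507--510.

\bibitem{maier} R. S. Maier, \emph{On rationally parametrized modular
equations}, J. Ramanujan Math. Soc. \textbf{24} (2009), 1--73.

\bibitem{manin} Yu. I. Manin, \emph{Parabolic points and zeta functions
of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972),
19--66.

\bibitem{zud} W. Zudilin, \emph{More Ramanujan-type formulae for
$1/\pi^2$}, Russian Math. Surveys \textbf{62} (2007), 634--636.

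\end{thebibliography}

\end{document}
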